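# Exact polaron–molecule transition in a highly polarized two-dimensional Fermi gas with strong spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of one distinguishable minority atom in a two-dimensional Fermi sea when both carry Rashba spin-orbit coupling (SOC). We prove upper and lower bounds on the energy that coincide for weak attraction and strong SOC, so that particle-hole fluctuations of all orders are accounted for. With increasing SOC, the polaron turns into a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO)-like molecule, and then into a molecule at rest. The first transition occurs when the vacuum binding energy of the pair is $4\pi^3/\Gamma(1/4)^4\approx0.718$ times the Fermi energy, and the second when this ratio is about $14.4$. Both are continuous in this limit. We give the critical SOC strengths explicitly as functions of density, interaction and Zeeman field.

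---

Synthetic spin-orbit coupling allows the dispersion of ultracold atoms to be reshaped [1], and a two-dimensional (2D) form of it has been realized in Fermi gases [2]. Rashba SOC spreads the band minimum over a ring in momentum space. The density of states near the ring diverges, which strongly enhances pairing [3].

A strict test of this enhancement is the highly polarized gas, where a single minority atom may either form a polaron or bind a majority atom into a molecule [4,5]. Yi and Zhang [6] compared variational states of both kinds in a 2D Rashba gas. They found an FFLO-like molecule and a polaron–molecule transition at large SOC. They dressed only the polaron with particle-hole pairs, and noted that dressing the molecule would move the transition. Later studies of a spinless impurity in a spin-orbit coupled sea found finite-momentum molecules and trimers [7,8]. All of these works compare upper bounds, so none can identify the true ground state. Without SOC, the 2D transition has been located by diagrammatic Monte Carlo [9], and a matching lower bound is known at weak coupling, deep in the polaron regime [10]. An analytic crossing point has been obtained variationally for narrow resonances [11].

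In this work, we show that the SOC-driven transition can be solved exactly in the limit of weak attraction. We prove a lower bound, valid for all many-body states in the thermodynamic limit, that meets the variational energy on both sides of the transition. The transition itself, and an FFLO-like molecular ground state, thereby become theorems with explicit critical points. To our knowledge, neither has been established before for a gas with SOC.

*Model.*— Reference [6] uses a single two-component species. There SOC does not conserve the number of spin-down atoms, which make up a finite fraction of the gas even without interaction. A single minority atom is then defined only by truncating the wave function. An exact treatment needs a conservation law instead. We keep the one-body Hamiltonian and the $\uparrow\downarrow$ contact interaction of Ref. [6], but let the minority atom $d$ belong to a different species from the sea $c$. As in Refs. [7,8], the sea atoms do not interact among themselves. With $\hbar=1$,

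$$
H=\sum_{\mathbf k}\left[c_{\mathbf k}^\dagger(\mathsf h_{\mathbf k}-E_F)c_{\mathbf k}+d_{\mathbf k}^\dagger\mathsf h_{\mathbf k}d_{\mathbf k}\right]+\frac{U}{\mathcal S}\sum_{\mathbf Q}b_{\mathbf Q}^\dagger b_{\mathbf Q},\qquad b_{\mathbf Q}=\sum_{\mathbf k}d_{\mathbf Q-\mathbf k,\downarrow}c_{\mathbf k,\uparrow},
\tag{1}
$$

$$
\mathsf h_{\mathbf k}=\frac{k^2}{2m}+\begin{pmatrix}0&\alpha ke^{i\varphi_{\mathbf k}}\\ \alpha ke^{-i\varphi_{\mathbf k}}&h\end{pmatrix}-\epsilon_{\min}.
$$

Here $\mathcal S$ is the area, $\alpha$ the SOC strength and $h$ the Zeeman field. The constant $\epsilon_{\min}$ puts the band bottom at zero. All momenta lie below a cutoff $\Lambda$, and $U<0$ is related to the binding energy $E_b$ without SOC by $m|U|=4\pi/\ln(1+\Lambda^2/mE_b)$. We measure $H$ from the energy of the free Fermi sea and call $E$ its lowest eigenvalue with one minority atom.

The helicity bands are

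$$
e_\pm(k)=\frac{\left(\sqrt{h^2/4+\alpha^2k^2}\pm m\alpha^2\right)^2}{2m\alpha^2}.
$$

For $x\equiv h/2m\alpha^2\in[0,1)$, the lower band vanishes on a ring of radius $k_0=m\alpha\sqrt{1-x^2}$. Its radial mass there is $m_*=m/(1-x^2)$, and its spin polarization is $x$. A sea of low density $n$ fills an annulus of half-width $\delta=\pi n/k_0$, with $E_F=\delta^2/2m_*$. Atoms on the ring interact with strength $g=|U|(1-x^2)/4$. The problem is controlled by

$$
\kappa=\frac{gn}{2E_F}=\frac{m|U|k_0^2}{4\pi^2n}.
\tag{2}
$$

We first take $\mathcal S\to\infty$, and then $m|U|\to0$ at fixed $\kappa$ and $x$, so that $\delta/k_0\to0$. At fixed density this is the limit of weak attraction and strong SOC. The cutoff $\Lambda\ge2k_0$ may grow in this limit, provided $m|U|\ln(\Lambda/k_0)\to0$. Then $m|U|\simeq4\pi/\ln(k_0^2/mE_b)$, and $\Lambda$ drops out of the results.

*Molecular state.*— Consider a pair of lower-band atoms with total momentum $Q=\nu\delta$ on top of the Fermi sea,

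$$
|M\rangle=\sum_{\mathbf k}\phi_{\mathbf k}\,c_{\mathbf k,-}^\dagger d_{\mathbf Q-\mathbf k,-}^\dagger|\mathrm{FS}\rangle .
\tag{3}
$$

Its optimal energy is $-(2\kappa+\varepsilon)E_F$. The first term is the Hartree shift $-gn$, and the binding energy $\varepsilon$ solves $\kappa F(\varepsilon,\nu)=1$, where

$$
F(\varepsilon,\nu)=\int_0^{\pi}\frac{d\theta}{\pi}f(\varepsilon,\nu\cos\theta),\qquad f(\varepsilon,q)=\int_{|p|>1}\frac{dp}{\varepsilon+p^2-1+(p-q)^2}.
\tag{4}
$$

We define $\varepsilon_M(\kappa)$ as the positive solution of $\kappa\max_\nu F(\varepsilon,\nu)=1$, and set $\varepsilon_M=0$ if there is none. Without the sea, the same calculation gives the vacuum binding energy $E_B=\pi^2\kappa^2E_F/2$.

The maximization over $\nu$ is carried out in the supplementary material. The largest value of $F$ is reached at $\varepsilon=0$, $\nu=1$, and equals the lemniscate constant $\varpi=\Gamma(1/4)^2/(2\sqrt{2\pi})\approx2.622$. A molecule therefore exists precisely when $\kappa$ exceeds

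$$
\kappa_1=\frac1\varpi\approx0.381,\qquad\text{where}\quad\frac{E_B}{E_F}=\frac{4\pi^3}{\Gamma(1/4)^4}\approx0.718 .
\tag{5}
$$

It emerges with momentum $Q=\delta$, and its binding energy sets in with the third power,

$$
\varepsilon_M\simeq\frac{2\varpi}{27\pi}\left(\frac1{\kappa_1}-\frac1\kappa\right)^3 .
\tag{6}
$$

The optimal momentum is nonzero throughout $\kappa_1<\kappa<\kappa_2$, and tends to zero as $\kappa$ approaches

$$
\kappa_2=\frac{y_2}{\arctan y_2}\approx1.71,\qquad\text{where}\quad\frac{E_B}{E_F}\approx14.4 .
\tag{7}
$$

Here $y_2\approx1.825$ is the unique positive root of $\arctan y=y(1+3y^2)/(1+y^2)^2$. For $\kappa\ge\kappa_2$ the molecule is at rest, and $\varepsilon_M=1+2y^2$ with $y>0$ fixed by $y=\kappa\arctan y$.

*Polaron state.*— The competing state $|P\rangle=d_{\mathbf k,-}^\dagger|\mathrm{FS}\rangle$, with $k=k_0$, has energy $-2\kappa E_F$. Our main result is that no dressing of $|P\rangle$ or $|M\rangle$, and no larger cluster, lowers the energy at this order.

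To characterize the ground state, let $T\ge0$ be the noninteracting part of $H$. Let $\mathcal W(\mathbf Q)=|U|\langle b_{\mathbf Q}^\dagger b_{\mathbf Q}\rangle/\mathcal SE_F$ be the attraction energy, in units of $E_F$, of pairs with momentum $\mathbf Q$. We call a pair *slow* if $Q\le k_0(\delta/k_0)^{2/7}$, a range much wider than $\delta$.

**Theorem.** *In the limit specified above, for every $\kappa>0$ and $x\in[0,1)$,*

$$
E/E_F\to-2\kappa-\varepsilon_M(\kappa).
\tag{8}
$$

*Moreover, all states whose energy is within $o(E_F)$ of $E$ have the following properties.*

*(a) If $\kappa<\kappa_1$, the total weight $\mathcal W$ of slow pairs tends to zero, and $\langle T\rangle=o(E_F)$.*

*(b) If $\kappa>\kappa_1$, the total weight of slow pairs is at least $\varepsilon_M-o(1)$. It concentrates on the values of $Q/\delta$ that maximize $F(\varepsilon_M,\cdot)$.*

The ground state is thus a polaron below $\kappa_1$, an FFLO-like molecule between $\kappa_1$ and $\kappa_2$, and a molecule at rest above $\kappa_2$.

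The reason is geometric. The ring consists of about $k_0/\delta$ patches of size $\delta$, and a slow pair can scatter through all of them. A process that exchanges the bound atom with another atom, while keeping the pair slow, is confined to neighboring patches. The number of patches acts like the degeneracy $N$ in the Kondo problem, where Yosida's wave function becomes exact at large $N$ [12].

Solving Eq. (2) for $\alpha$ gives the two critical SOC strengths,

$$
\alpha_j^2=\frac{k_j^2+\sqrt{k_j^4+m^2h^2}}{2m^2},\qquad k_j^2=\frac{4\pi^2n\kappa_j}{m|U|}\simeq\pi\kappa_j\,n\ln\frac{n}{mE_b},\qquad j=1,2 .
\tag{9}
$$

Strong enough SOC therefore produces a molecule however weak the attraction is, as Ref. [6] proposed, and a Zeeman field postpones both transitions. The sequence of states differs from the variational one found there for a single species. In Ref. [6], the polaron passes directly to a molecule at rest, and the FFLO-like molecule is metastable and ends in a first-order transition. Here the FFLO-like molecule is the ground state over a factor of twenty in $E_B/E_F$, and both ends of this window are continuous.

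The theorem extends to a minority atom with its own parameters $m',\alpha',h'$. Suppose its ring has radius $k_0+\lambda\delta$ with $\lambda$ fixed, polarization $x'$ and radial mass $m_*/r$. One then uses $g=|U|(1+x)(1-x')/4$ in $\kappa=gn/2E_F$, and replaces $(p-q)^2$ by $r(p-\lambda-q)^2$ in Eq. (4). Three cases are of interest.

- Reversing the Zeeman field of the minority atom changes only $g$. For $x$ near 1, this describes an almost purely spin-down atom in an almost purely spin-up sea.
- For $\lambda=0$ and any mass ratio, $\kappa_1^{-1}=2K\big(\tfrac1{1+r}\big)/\sqrt{1+r}$, where $K$ is the complete elliptic integral as a function of its parameter.
- The ground state is molecular for *every* $\kappa>0$ if and only if $|\lambda|=1$, that is, when the minority ring lies on one of the two Fermi circles.

*Conclusion.*— We have solved the polaron–molecule problem of a 2D Rashba gas with a conserved minority atom, in the limit of weak attraction and strong SOC. The energy, both transition points and the momentum of the molecule follow from one elementary function, with no truncation of the many-body wave function. The theorem concerns the leading order in $E_F$. It does not determine the polaron residue, or exclude weak discontinuities at finite $U$. A finite minority concentration, and the topological superfluid of the single-species gas, are also outside its scope.

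## Supplementary material

We set $m=k_0=1$, so that $|U|$ and $n$ are of order $\delta$ and $E_F$ is of order $\delta^2$. Positive constants $C,c$ depend only on $x$ and $\kappa$. Since $\mathcal S\to\infty$ at fixed $\delta$, momentum sums may be estimated by integrals, uniformly in the external momenta. We use the scales

$$
\eta=\delta^{1/7},\qquad R=\delta^{2/7},\qquad\sigma=\delta^{6/7}.
$$

The *annulus* will mean the lower-band modes with $|k-1|\le\sigma$. From now on $c_{\mathbf k}$ and $d_{\mathbf k}$ denote band operators, and $\xi_{\mathbf k}$ is the band energy minus $E_F$. The amplitudes $v_{\mathbf k}$ and $w_{\mathbf k}$ are the spin-up and spin-down components of the band spinor. On the annulus,

$$
|v|^2=\tfrac12(1+x)+O(\sigma),\qquad|w|^2=\tfrac12(1-x)+O(\sigma).
$$

For all $k$, we have $e_-\ge c(k-1)^2$ and $e_+\ge c(1+k^2)$.

We also need one geometric fact. For fixed $k$ in the annulus and $s\le\sigma$, the condition $\big||\mathbf Q-\mathbf k|-1\big|\le s$ confines the cosine of the angle between $\mathbf k$ and $\mathbf Q$ to an interval of length $Cs/Q$. Hence

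$$
\text{the allowed directions of }\mathbf k\text{ have measure at most }C\sqrt{s/Q}.
\tag{S1}
$$

### Molecular state

Define

$$
\chi(\varepsilon,\mathbf Q)=\frac1{\mathcal S}\sum_{\mathbf k}\frac{|v_{\mathbf k}w_{\mathbf Q-\mathbf k}|^2}{\varepsilon E_F+\xi_{\mathbf k}+e_-(|\mathbf Q-\mathbf k|)},
$$

where $\xi_{\mathbf k}>0$ and both atoms lie in the annulus. We claim that, for fixed $\varepsilon>0$,

$$
|U|\chi(\varepsilon,\mathbf Q)-\kappa F(\varepsilon,Q/\delta)\to0\quad\text{uniformly in }Q\le R.
\tag{S2}
$$

Put $k=1+\delta p$. For $Q=\nu\delta$ with $\nu\le\nu_0$, we have $|\mathbf Q-\mathbf k|=1+\delta(p-\nu\cos\theta)+O(\delta^2)$. The denominator divided by $E_F$ thus tends to the one in Eq. (4), and it is bounded below by a multiple of $1+p^2$. Dominated convergence gives (S2), with the prefactor $g\delta/2\pi E_F=\kappa$.

For $Q\ge\nu_0\delta$, let $L=\nu_0^{1/5}$. Configurations in which either atom is farther than $L\delta$ from the ring contribute at most $C_\varepsilon/L$ to $|U|\chi$. By (S1), the others contribute at most $C_\varepsilon L\sqrt{L/\nu_0}$. Thus $|U|\chi\le C_\varepsilon\nu_0^{-1/5}$, and the same bound holds for $F$. Taking $\nu_0$ large proves (S2).

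In Eq. (3), take $\phi_{\mathbf k}$ to be $v_{\mathbf k}^*w_{\mathbf Q-\mathbf k}^*$ divided by the denominator in $\chi$, on the same set of momenta. Acting on $|M\rangle$, the pair operator removes either the added atom or a sea atom, and the two results are orthogonal. The first gives the pair attraction and the second the Hartree term:

$$
\frac{\langle M|H|M\rangle}{\langle M|M\rangle}=-gn[1+O(\sigma)]-\varepsilon E_F+\frac{\mathcal S\chi}{\|\phi\|^2}\,(1-|U|\chi).
$$

Here $\mathcal S\chi/\|\phi\|^2=O(E_F)$. Choose $\varepsilon=\varepsilon_M>0$ and a maximizing $\nu$. By (S2), the last term is $o(E_F)$. When $\varepsilon_M=0$, use $|P\rangle$ instead. This proves the upper bound in Eq. (8).

### Momentum of the molecule

Performing the integral in Eq. (4) gives, with $s^2=u_0-q^2$ and $u_0=2-2\varepsilon$,

$$
f(\varepsilon,q)=\frac1{2s}\ln\frac{(s+1)^2+\varepsilon}{(s-1)^2+\varepsilon}=J(s^2),\qquad J(u)=\int_0^1j(t^2u)\,dt,
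\tag{S3}
$$

$$
j(u)=2\,\mathrm{Re}\frac{z}{z^2-u}=\frac{2(a-u)}{(a+u)^2-4u},\qquad z=1+i\sqrt\varepsilon,\quad a=1+\varepsilon.
$$

By Eq. (4), $\max_\nu F$ is continuous and strictly decreasing in $\varepsilon>0$, and vanishes as $\varepsilon\to\infty$. Hence $\varepsilon_M$ is well defined.

*Threshold.* For $|q|<1$, the function $f(0,q)=s^{-1}\ln[(s+1)/(s-1)]$ increases with $|q|$. So $F(0,\nu)$ increases on $[0,1]$. For larger $\nu$, average Eq. (S3) over $\theta$ under the $t$ integral:

$$
F(\varepsilon,\nu)=2\,\mathrm{Re}\int_0^1\frac{z\,dt}{\sqrt{z^2-u_0t^2}\,\sqrt{z^2-(u_0-\nu^2)t^2}} .
$$

Let $\varepsilon\to0$ with $\nu\ge1$. The second root becomes real, while the first becomes imaginary for $t>1/\sqrt2$. Therefore

$$
F(0,\nu)=\int_0^{1/\sqrt2}\frac{2\,dt}{\sqrt{(1-2t^2)[1-(2-\nu^2)t^2]}}=\sqrt2\,K(1-\nu^2/2),
\tag{S4}
$$

which decreases with $\nu$. The unique maximum is $F(0,1)=\sqrt2K(1/2)=\varpi$. Monotone convergence as $\varepsilon\to0$ gives Eq. (5), and forces the maximizers to approach $\nu=1$.

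*Onset.* Put $\nu=1+\zeta$. Equation (S4) and Legendre's relation give $F(0,\nu)\simeq\varpi-\pi\zeta/\varpi$ for small $\zeta>0$. Near $q=\pm1$,

$$
f(0,q)-f(\varepsilon,q)\simeq\tfrac12\ln\left[1+\frac{\varepsilon}{(1-|q|)^2}\right].
$$

These are two peaks, each of width $\sqrt\varepsilon$ and area $\pi\sqrt\varepsilon$. The variable $q=\nu\cos\theta$ has density $1/(\pi\sqrt{\nu^2-q^2})$. For $\sqrt\varepsilon\ll\zeta\ll1$, it follows that

$$
\varpi-F(\varepsilon,\nu)\simeq\frac{\pi\zeta}{\varpi}+\sqrt{\frac{2\varepsilon}{\zeta}} .
$$

The minimum over $\zeta$ is $3(\pi\varepsilon/2\varpi)^{1/3}$. For $\zeta\lesssim\sqrt\varepsilon$, including negative $\zeta$, the deficit is at least of order $\varepsilon^{1/4}$, which is larger. Equating the minimum to $\varpi-1/\kappa$ yields Eq. (6).

*Molecule at rest.* At small $\nu$, we have $F=J(u_0)-J'(u_0)\nu^2/2+O(\nu^4)$, and $2uJ'=j-J$. Writing $\varepsilon=1+2y^2$, so that $u_0=-4y^2$,

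$$
J(u_0)=\frac{\arctan y}{y},\qquad j(u_0)=\frac{1+3y^2}{(1+y^2)^2}.
$$

For $\varepsilon<1$, $y$ is imaginary and $J>1>j$, so $J'(u_0)<0$. For $\varepsilon\ge1$, we have $J'(u_0)=D(y)/8y^3$, which equals $-1/6$ at $y=0$. Here

$$
D(y)=\arctan y-\frac{y(1+3y^2)}{(1+y^2)^2},\qquad D'(y)=\frac{4y^2(y^2-1)}{(1+y^2)^3}.
$$

Since $D(0)=0$ and $D(\infty)=\pi/2$, the function $D$ has one positive root $y_2$ and is negative below it. Thus $\nu=0$ is not a maximizer for $\varepsilon<\varepsilon_2\equiv1+2y_2^2$.

Now let $\varepsilon\ge\varepsilon_2$. The derivative $j'(u)$ has the sign of $u^2-2au-3a^2+4a$. As $u$ decreases from zero, this changes sign once, from negative to positive. Hence

$$
\beta^3J'(-\beta^2)=\int_0^\beta t^2j'(-t^2)\,dt
$$

first falls from zero and then rises. It is nonnegative at $\beta^2=-u_0$, so it is positive for all larger $\beta$. Then $f$ strictly decreases with $|q|$, and $\nu=0$ is the unique maximizer. By continuity, the maximizers tend to zero as $\varepsilon\uparrow\varepsilon_2$. This proves Eq. (7) and the statements around it.

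### Polaron state and lower bound

We now consider an arbitrary normalized state $\Psi$. It is a family of Fock vectors of the sea, labeled by the momentum and spin of the minority atom. Then

$$
H=T-|U|\mathcal B^\dagger\mathcal B,\qquad(\mathcal B\Psi)_{\mathbf Q}=\mathcal S^{-1/2}\sum_{\mathbf k}v_{\mathbf k}c_{\mathbf k}\Psi_{\mathbf Q-\mathbf k,\downarrow},
$$

where the sum includes both bands. Put $\tau=\langle T\rangle/E_F$. We call a part of $\mathcal B\Psi$ *negligible* if $|U|$ times its squared norm is $o(1)(1+\tau)E_F$, uniformly in $\Psi$.

Let $\mathcal B_Z$ be the part of $\mathcal B$ in which $\mathbf k$ is restricted to a set $Z$. In position space it is a fermion annihilation operator evaluated at the minority atom. The norm of that operator gives

$$
\|\mathcal B_Z\Psi\|^2\le\|\Psi_\downarrow\|^2\,\frac1{\mathcal S}\sum_{\mathbf k\in Z}|v_{\mathbf k}|^2 .
\tag{S5}
$$

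If $Z$ lies above the Fermi level, the Cauchy–Schwarz inequality with weight $\xi_{\mathbf k}$ gives

$$
\|\mathcal B_Z\Psi\|^2\le\langle T\rangle\,\sup_{\mathbf Q}\frac1{\mathcal S}\sum_{\mathbf k\in Z}\frac1{\xi_{\mathbf k}} .
\tag{S6}
$$

This remains true if $Z$ depends on $\mathbf Q$.

*Step 1: reduction to the annulus.* By (S6), sea modes outside the annulus contribute a squared norm of at most $C(\sigma^{-1}+\ln\Lambda)\langle T\rangle$. The minority atom is outside the annulus with probability at most $C\langle T\rangle/\sigma^2$. By (S5), this part of $\Psi$, acted on by the sea modes inside the annulus, contributes at most $C\langle T\rangle/\sigma$. Both are negligible, because $|U|/\sigma\le C\eta$ and $|U|\ln\Lambda\to0$.

From here on both atoms are in the annulus. The spin-down amplitude is $\psi_{\mathbf p}=w_{\mathbf p}\Psi_{\mathbf p,-}$, with $\|\psi\|^2\le(1-x)/2+C\sigma$. We divide the sea modes into *deep* modes with $\xi<-\eta E_F$, *upper* modes with $\xi>\eta E_F$, and the shell in between. By (S5), the shell contributes at most $C\eta\delta$ and is negligible.

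*Step 2: upper modes with $Q>R$.* The radial integral of $1/\xi$ over the upper modes is at most $C/\eta\delta$. By (S1) and (S6), the squared norm is at most

$$
C\sqrt{\sigma/R}\;\frac{\langle T\rangle}{\eta\delta}=\frac{C\eta\langle T\rangle}{\delta},
$$

which is negligible.

*Step 3: deep modes.* For $Q>R$, Eq. (S5) bounds $|U|$ times the squared norm by $gn(1+C\sigma)$. This is the Hartree term.

For $Q\le R$, anticommuting the sea operators writes the squared norm as

$$
\frac1{\mathcal S}\sum_{Q\le R}\Big[\sum_{\mathbf k}|v_{\mathbf k}|^2\|\psi_{\mathbf Q-\mathbf k}\|^2-\sum_{\mathbf k,\mathbf l}v_{\mathbf k}^*v_{\mathbf l}\,\langle c_{\mathbf l}^\dagger\psi_{\mathbf Q-\mathbf k},\,c_{\mathbf k}^\dagger\psi_{\mathbf Q-\mathbf l}\rangle\Big].
$$

By Cauchy–Schwarz and the symmetry $\mathbf k\leftrightarrow\mathbf l$, each inner product may be replaced by $\|c_{\mathbf l}^\dagger\psi_{\mathbf Q-\mathbf k}\|^2$ in an upper bound. At fixed $\mathbf p=\mathbf Q-\mathbf k$, the deep modes with $|\mathbf p+\mathbf k|\le R$ cover an area of at most $CR\delta$. The sum over $\mathbf l$ counts deep holes, whose mean number is at most $\tau/\eta$. The total is at most $CR\delta(1+\tau/\eta)\le C\eta\delta(1+\tau)$, which is negligible.

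*Step 4: upper modes with $Q\le R$.* Call this last part $\mathcal A$. We use the Birman–Schwinger method and the pull-through formula, as developed for the Fermi polaron in Refs. [10,13], with a weighted estimate of the exchange term in the spirit of Ref. [14]. The new ingredient is the small factor supplied by the ring.

Fix $\varepsilon>0$. Let $T_c$ be the sea part of $T$, and let $G_{\mathbf p}(t)=[t+e_-(p)+\varepsilon E_F]^{-1}$. For any family $\Phi_{\mathbf Q}$ of Fock vectors with $Q\le R$,

$$
\langle\mathcal A^\dagger\Phi,(T+\varepsilon E_F)^{-1}\mathcal A^\dagger\Phi\rangle=\frac1{\mathcal S}\sum_{\mathbf p,\mathbf k,\mathbf l}|w_{\mathbf p}|^2v_{\mathbf k}v_{\mathbf l}^*\,\langle\Phi_{\mathbf p+\mathbf k},\,c_{\mathbf k}G_{\mathbf p}(T_c)c_{\mathbf l}^\dagger\,\Phi_{\mathbf p+\mathbf l}\rangle .
$$

The operator in the middle is

$$
c_{\mathbf k}G_{\mathbf p}(T_c)c_{\mathbf l}^\dagger=\delta_{\mathbf k\mathbf l}\,G_{\mathbf p}(T_c+\xi_{\mathbf k})-c_{\mathbf l}^\dagger\,G_{\mathbf p}(T_c+\xi_{\mathbf k}+\xi_{\mathbf l})\,c_{\mathbf k}.
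$$

Since $T_c\ge0$, the first term contributes at most $\sum_{\mathbf Q}\chi(\varepsilon,\mathbf Q)\|\Phi_{\mathbf Q}\|^2$.

In the second term, both $\mathbf p+\mathbf k$ and $\mathbf p+\mathbf l$ have length at most $R$, so $|\mathbf k-\mathbf l|\le2R$. Apply Cauchy–Schwarz with weight $\xi_{\mathbf l}/\xi_{\mathbf k}$, use the symmetry $\mathbf k\leftrightarrow\mathbf l$, and bound the resolvent by $(T_c+\xi_{\mathbf l})^{-1}$. The modulus of this term is then at most

$$
\Big(\sup_{\mathbf l}\frac1{\mathcal S}\sum_{|\mathbf k-\mathbf l|\le2R}\frac1{\xi_{\mathbf k}}\Big)\sum_{\mathbf Q}\Big\langle\Phi_{\mathbf Q},\sum_{\mathbf l}\xi_{\mathbf l}\,c_{\mathbf l}^\dagger\frac1{T_c+\xi_{\mathbf l}}c_{\mathbf l}\,\Phi_{\mathbf Q}\Big\rangle\le\frac{CR}{\eta\delta}\|\Phi\|^2 .
$$

Here we used $\sum_{\mathbf l}\xi_{\mathbf l}c_{\mathbf l}^\dagger c_{\mathbf l}\le T_c$, which makes the operator in the inner product at most 1, whatever the number of excitations.

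Together with (S2) and $R/\eta=\eta$, this gives

$$
|U|\,\mathcal A(T+\varepsilon E_F)^{-1}\mathcal A^\dagger\le\kappa F(\varepsilon,Q/\delta)+\gamma,
$$

where $\gamma>0$ tends to zero with $\delta$. For positive operators $X$ and $Y$, the inequality $\mathcal AX^{-1}\mathcal A^\dagger\le Y$ is equivalent to $\mathcal A^\dagger Y^{-1}\mathcal A\le X$. With $W_{\mathbf Q}=|U|\,\|(\mathcal A\Psi)_{\mathbf Q}\|^2/E_F$, we obtain

$$
\sum_{Q\le R}\frac{W_{\mathbf Q}}{\kappa F(\varepsilon,Q/\delta)+\gamma}\le\tau+\varepsilon .
\tag{S7}
$$

*Step 5: the energy.* Let $W=\sum_{\mathbf Q}W_{\mathbf Q}$. Equation (S7) at $\varepsilon=1$ gives $W\le C(1+\tau)$, so all cross terms with negligible parts are $o(1)(1+\tau)E_F$. The two remaining parts, $\mathcal A\Psi$ and the Hartree part, involve disjoint ranges of $Q$ and are orthogonal. Hence

$$
\langle H\rangle/E_F\ge-2\kappa+\tau-W-o(1)(1+\tau).
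\tag{S8}
$$

For any $\varepsilon>\varepsilon_M$, the number $\rho=\kappa\max_\nu F(\varepsilon,\nu)$ is less than 1. By (S7), $W\le(\rho+\gamma)(\tau+\varepsilon)$, and so

$$
\langle H\rangle/E_F\ge-2\kappa-\varepsilon+[1-\rho-o(1)](\tau+\varepsilon).
\tag{S9}
$$

The last term is positive for small $\delta$. Letting $\varepsilon\downarrow\varepsilon_M$ proves the lower bound in Eq. (8).

*Step 6: the states.* Let $\Psi$ have energy within $o(E_F)$ of $E$. By (S9), $\tau$ is bounded. For slow pairs, $\mathcal B\Psi$ and $\mathcal A\Psi$ differ by negligible parts, so $\sum_{Q\le R}|\mathcal W(\mathbf Q)-W_{\mathbf Q}|\to0$.

If $\kappa<\kappa_1$, then $\rho\le\kappa/\kappa_1<1$ for every $\varepsilon>0$. Letting $\varepsilon\downarrow0$ in (S9) shows that $\tau\to0$, and then $W\to0$. This is statement (a).

If $\kappa>\kappa_1$, Eq. (S8) gives $W\ge\tau+\varepsilon_M-o(1)$. Combining this with (S7) at $\varepsilon=\varepsilon_M$ yields

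$$
\sum_{Q\le R}W_{\mathbf Q}\left[\frac1{\kappa F(\varepsilon_M,Q/\delta)+\gamma}-1\right]\le o(1).
$$

The bracket is at least $-\gamma$ everywhere. Outside any neighborhood of the maximizers it exceeds a positive constant for small $\delta$, so the weight there vanishes. This is statement (b). ∎

### Unequal species

The proof uses the minority dispersion only through its quadratic minimum on a ring, the gap to its upper band, and (S1). It therefore applies with the minority annulus centered on its own ring. The scaled minority energy becomes $r(p-\lambda-\nu\cos\theta)^2$.

For $\lambda=0$, Eq. (S3) holds with $s^2=(1+r)(1-\varepsilon)-rq^2$ and with $\varepsilon$ replaced by $r\varepsilon$ in the logarithm and in $z$. The argument leading to (S4) again places the maximum at $\nu=1$, with the value $2K\big(\tfrac1{1+r}\big)/\sqrt{1+r}$.

For general $\lambda$, the function $f(0,q)$ is bounded apart from logarithmic singularities at $\lambda+q=\pm1$. If $|\lambda|=1$, then $F(\varepsilon,0)$ diverges as $\varepsilon\to0$, so $\kappa_1=0$. Otherwise, small $\nu$ avoids the singularities. For $\nu$ bounded away from zero, the angular average of a logarithm is uniformly bounded. Hence $\sup_\nu F(0,\nu)$ is finite and $\kappa_1>0$.
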